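\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\begin{document}

\title[A Trichotomy for Weighted Automata]{A Trichotomy for Weighted Automata and Their Syntactic Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
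Equivalence of weighted automata is decidable in polynomial time over the rationals, $\PSPACE$-complete over the boolean semiring, and undecidable over the tropical semiring. We prove that these are the only three possibilities for finitely generated subsemirings of products of semifields, a commutative ring and a finite commutative semiring, and we determine algebraically which one occurs. In particular, the boolean semifield is the only semifield that does not embed into a ring and still has decidable equivalence. In every undecidable case a single recognizable language has a syntactic algebra with undecidable word problem. For automata with at least two tapes the classification covers all finitely generated commutative semirings: equivalence is decidable precisely when the semiring embeds into a ring.
\end{abstract}

\maketitle

\section{Introduction}

Much of automata theory can be developed uniformly in the semiring of weights. Ad\'amek, Milius and Urbat~\cite{amu} showed, as an instance of a categorical construction, that every weighted language over a commutative semiring $S$ has a \emph{syntactic algebra}, and that this is the transition algebra of its minimal automaton. This unifies the syntactic algebras of Reutenauer~\cite{reu} and the syntactic semirings of Pol\'ak~\cite{polak}. Their finiteness results need a Noetherian hypothesis on $S$.

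To compute in a minimal automaton or a syntactic algebra one must decide whether two weighted automata are equivalent. Here the theory is not uniform at all. The problem is
\begin{enumerate}[label=(\arabic*)]
\item in polynomial time over the rationals~\cite{schutz,tzeng},
\item $\PSPACE$-complete over the boolean semiring~\cite{ms}, and
\item undecidable over the tropical semiring~\cite{krob}.
\end{enumerate}
The goal of this paper is to find the property of $S$ responsible for these differences. Tropical quotients do not explain them, since $\N[t]$ has one and behaves like a field. Tropical subsemirings do not explain them either (Example~\ref{ex:theta}). We show that the cause is \emph{absorption}, that is, an equation $a+c=b+c$ with $a\neq b$.

In Sections~\ref{sec:canc} and~\ref{sec:abs} we treat an arbitrary finitely generated commutative semiring. If it has no absorption, equivalence is in $\Ptime$, and it is decidable for any number of tapes. A single instance of absorption makes it $\PSPACE$-hard for one tape and undecidable for two (Theorem~\ref{thm:dich}).

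Section~\ref{sec:tri} contains the main result. It concerns semirings \emph{of semifield type}: the finitely generated subsemirings of products of semifields, a ring and a finite semiring. For these, equivalence of one-tape automata is
\begin{enumerate}[label=(\arabic*)]
\item in $\Ptime$ if $S$ embeds into a ring,
\item $\PSPACE$-complete if $S$ embeds into the product of a ring and a finite semiring, but not into a ring, and
\item undecidable otherwise
\end{enumerate}
(Theorem~\ref{thm:tri}). In Section~\ref{sec:syn} we deduce that all syntactic algebras of recognizable languages over such an $S$ have a decidable word problem iff $S$ embeds into a Noetherian semiring (Theorem~\ref{thm:syn}). Thus, in this class and up to extension of scalars, a Noetherian hypothesis is necessary for an effective theory.

The one-tape classification does not cover every finitely generated commutative semiring. That problem remains open, and Remark~\ref{rem:infty} shows that the criterion has to change.

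\medskip
\textbf{Related work.}
The closest results are Krob's theorem~\cite{krob} and the undecidability of equivalence for boolean transducers, due to Griffiths~\cite{grif} and, for unary output, to Ibarra~\cite{ibarra}. Our encoding of counter machines follows the idea of Almagor, Boker and Kupferman~\cite{abk}. The use of nondeterminism to produce a prescribed output on every faulty computation goes back to~\cite{grif,ibarra}. What is new is that one such encoding works for any instance of absorption that is visible in the nonzero part of a semifield, and that the resulting lower bounds match the upper bounds.

The upper bounds adapt known arguments. Decidability over finitely generated commutative rings is known; see \'Esik and Maletti~\cite{em} for the role of Noetherian semirings. For several tapes we extend the proof of Harju and Karhum\"aki~\cite{hk} from fields to rings of finite length. The polynomial bound uses a standard estimate for chains of lattices, which was applied to automata over $\Z$ in~\cite{bcsw}.

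\section{Preliminaries}\label{sec:pre}

All semirings and rings of weights are commutative, and morphisms preserve $0$ and $1$. We write $\B$ for the boolean semiring. The \emph{natural preorder} of a semiring is defined by $a\preccurlyeq b$ iff $a+d=b$ for some $d$. It is compatible with sums and products.

\begin{definition}
An \emph{absorbing triple} in $S$ is a triple $(a,b,c)$ with $a\neq b$ and $a+c=b+c$. The semiring is \emph{cancellative} if it has no absorbing triple.
\end{definition}

\begin{remark}\label{rem:diff}
Let $\rho\colon S\to R(S)$ be the canonical morphism into the ring of formal differences. Then $\rho(a)=\rho(b)$ iff $a+c=b+c$ for some $c$. Hence $S$ is cancellative iff it embeds into a ring. If $S$ is finitely generated, so is $R(S)$.
\end{remark}

A \emph{semifield} is a semiring with $0\neq1$ in which every nonzero element is invertible. We need two classical facts about semifields, cf.~\cite{hw}.

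\begin{lemma}\label{lem:sf}
Let $P$ be a semifield that is not a field.
\begin{enumerate}[label=(\arabic*)]
\item If $p+q=0$, then $p=q=0$. Hence the map $P\to\B$ sending exactly the nonzero elements to $1$ is a morphism.
\item If $a+e=b+e$, where $e\preccurlyeq Na$ and $e\preccurlyeq Nb$ for some integer $N\geq1$, then $a=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p\neq0$, then $1+q/p=0$, so $P$ has additive inverses and is a field.

(2) From $e\preccurlyeq Na$ we get $a+Na=b+Na$. Applying this equation $N$ times gives $Na+Na=Nb+Na$. Symmetrically, $Nb+Nb=Na+Nb$. Thus $2Na=2Nb$, and $2N\cdot1$ is invertible by~(1).
\end{proof}

\begin{definition}
An \emph{automaton} over $S$ with $n$ states and finite alphabet $\Sigma$ consists of a row vector $\alpha\in S^n$, matrices $M_\sigma\in S^{n\times n}$ for $\sigma\in\Sigma$, and a column vector $\beta\in S^n$. It accepts the language
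\[
L\colon\Sigma^*\to S,\qquad L(w)=\alpha M_w\beta,
\]
where $M_w$ is the product of the matrices of the letters of $w$. Such languages are called \emph{recognizable}.

A \emph{$k$-tape automaton} is an automaton together with a partition $\Sigma=\Sigma_1+\dots+\Sigma_k$. Let $\pi\colon\Sigma^*\to\Sigma_1^*\times\dots\times\Sigma_k^*$ be the morphism that sorts the letters onto their tapes. The \emph{behavior} of the automaton sends a tuple $\mathbf w$ to the finite sum $\sum_{\pi(w)=\mathbf w}L(w)$. For $k=1$ this is $L$, and for $k=2$ one obtains weighted transducers.
\end{definition}

\begin{assumptions}
From now on $S$ is a fixed semiring with finitely many generators $g_1,\dots,g_m$. In algorithmic problems, weights are given as polynomials in the generators, with coefficients in $\N$ written in binary and exponents written in unary. We do not assume that equality in $S$ is decidable.
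\end{assumptions}

\begin{notation}
$\Eq_k(S)$ is the problem of whether two given $k$-tape automata over $S$ have the same behavior. We put $\Eq(S)=\Eq_1(S)$.
\end{notation}

Extend a language $L$ linearly to the free $S$-algebra $S\langle\Sigma\rangle$. By~\cite[Section~3]{amu}, the relation
\[
p\equiv_L q\quad\text{iff}\quad L(upv)=L(uqv)\text{ for all }u,v\in\Sigma^*
\]
is a congruence, and its quotient is the \emph{syntactic algebra} $\Syn(L)$. The \emph{word problem} of $\Syn(L)$ asks whether $p\equiv_Lq$ for given $p,q\in S\langle\Sigma\rangle$.

\begin{lemma}\label{lem:wp}
If $\Eq(S)$ is decidable, then so is the word problem of $\Syn(L)$ for every recognizable $L$.
\end{lemma}

\begin{proof}
Take an automaton for $L$ and extend $w\mapsto M_w$ linearly. Add a letter $\#$, once with matrix $M_p$ and once with matrix $M_q$. If $p\equiv_Lq$, the two automata are equivalent because $\equiv_L$ is a congruence. For the converse consider the words $u\#v$.
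\end{proof}

\section{Cancellative Semirings}\label{sec:canc}

In this section we prove the upper bounds. We use the following facts, see~\cite[\S6 and \S14]{lam}. A finite direct product $G$ of free groups has a total order invariant under left and right multiplication. For every ring $A$, the series $\sum_{g\in G}a_gg$ with well-ordered support form a (noncommutative) ring $A((G))$. By the Malcev--Neumann theorem, this is a skew field whenever $A$ is a field.

\begin{proposition}\label{prop:short}
For every Noetherian ring $R$ there is a number $\ell$ with the following property. If the behavior of an $n$-state $k$-tape automaton over $R$ vanishes on all tuples of total length less than $n\ell$, then it vanishes everywhere.
\end{proposition}

\begin{proof}
(a) Choose a primary decomposition $0=\bigcap_i\mathfrak q_i$ in $R$, and let $\mathfrak p_i$ be the radical of $\mathfrak q_i$. Then $R$ embeds into $A=\prod_i(R/\mathfrak q_i)_{\mathfrak p_i}$. Each factor is a Noetherian local ring with nilpotent maximal ideal. So $A$ has a composition series of ideals
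\[
0=I_0\subset I_1\subset\dots\subset I_\ell=A,
\]
and each $I_j/I_{j-1}$ is isomorphic as an $A$-module to a residue field $K_j$ of $A$.

(b) Let $G$ be the product of the free groups on $\Sigma_1,\dots,\Sigma_k$ and put $T=A((G))$. The series with all coefficients in $I_j$ form an ideal of $T$. The successive quotients of these ideals are the left $T$-modules $K_j((G))$. They are simple, because $K_j((G))$ is a skew field and a quotient ring of $T$. Hence the left $T$-module $T^n$ has length $n\ell$.

(c) Put $M=\sum_\sigma M_\sigma\,\pi(\sigma)\in T^{n\times n}$. Then
\[
\alpha M^i\beta=\sum_{|w|=i}L(w)\,\pi(w),
\]
and the coefficients of this element are the values of the behavior on the tuples of total length $i$. The submodules $V_j=\sum_{i<j}T\alpha M^i$ form an ascending chain, so $V_j=V_{j+1}$ for some $j\leq n\ell$. Then $V_j$ contains $\alpha$ and satisfies $V_jM\subseteq V_j$. So it contains every $\alpha M^i$. By hypothesis $V_j\beta=0$, which proves the claim.
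\end{proof}

\begin{theorem}\label{thm:upper}
If $S$ is cancellative, then $\Eq(S)$ is in $\Ptime$ and $\Eq_k(S)$ is decidable for every $k$.
\end{theorem}

\begin{proof}
The semiring embeds into $R(S)=\Z[t_1,\dots,t_m]/I$ for a fixed ideal $I$. Recall that systems of linear equations over $\Z$ can be solved in polynomial time~\cite{kb}.

(a) \emph{Membership in $I$ is decidable in polynomial time.} By Hilbert's basis theorem there are $f_1,\dots,f_r\in I$ whose top-degree homogeneous parts generate the same ideal as those of all elements of $I$. By induction on the degree, every $f\in I$ of degree at most $e$ is then a $\Z$-linear combination of the products $\mu f_i$ of degree at most $e$, where $\mu$ ranges over monomials. Since $m$ is fixed, this is a linear system of polynomial size.

(b) Given two automata, take their disjoint union and negate the second initial vector. This yields an automaton over $\Z[t_1,\dots,t_m]$, with $n$ states say, and we must decide whether its behavior vanishes modulo $I$. By Proposition~\ref{prop:short} only tuples of length less than $n\ell$ matter. Together with (a), this decides $\Eq_k(S)$.

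(c) Let $k=1$. The vectors $\alpha M_w$ with $|w|<n\ell$ have polynomially bounded degree. Listing their coefficients, we view them as elements of $\Z^d$ of Euclidean norm at most $C\geq 2$, where $d$ and $\log C$ are polynomial in the input size.

We compute sets $W_j\subseteq\Sigma^j$ for $j<n\ell$, starting with $W_0=\{\varepsilon\}$. To obtain $W_{j+1}$, go through $W_j\Sigma$ and keep a word iff its vector is not in the subgroup generated by the vectors of the words already put into $W_{j+1}$. By induction, the vectors of $W_j$ generate the same subgroup as those of $\Sigma^j$.

The sets $W_j$ are small. A subgroup of $\Z^d$ has covolume at least $1$ in its real span. Keeping a word either raises the rank and multiplies the covolume by at most $C$, or preserves the rank and at least halves the covolume. The first case occurs at most $d$ times, so $|W_j|\leq d+d\log_2C$.

Thus all $W_j$ can be computed in polynomial time. It remains to test $\alpha M_w\beta\in I$ for their elements, using (a).
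\end{proof}

\section{Absorption and Counter Machines}\label{sec:abs}

We now construct one automaton over $\N[x,y]$ from which all our undecidability results follow by substitution.

\subsection{A generic reduction}

A \emph{two-counter machine} is a finite directed graph with an initial and a halting vertex, whose edges are labeled by operations $\mathsf{inc}_i$, $\mathsf{dec}_i$ or $\mathsf{zero}_i$ with $i\in\{1,2\}$. Let $\Delta$ be its set of edges, and let $K\subseteq\Delta^*$ be the regular set of paths from the initial to the halting vertex. For $u\in\Delta^*$ let $\gamma_i(u)$ be the number of $\mathsf{inc}_i$-edges in $u$ minus the number of $\mathsf{dec}_i$-edges. A word $w$ is a \emph{halting run} if
\begin{enumerate}[label=(H\arabic*)]
\item $w\in K$,
\item $\gamma_i(u)\geq0$ for $i=1,2$ and every prefix $u$ of $w$, and
\item $\gamma_i(u)\leq0$ whenever $w=u\tau v$ with $\tau$ a $\mathsf{zero}_i$-edge.
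\end{enumerate}

\begin{notation}
By Minsky~\cite{minsky} there is a machine for which it is undecidable, given $n$, whether it halts from the counter values $(n,0)$. Add a new initial vertex with an $\mathsf{inc}_1$-loop $\iota$ and a $\mathsf{zero}_2$-edge $\kappa$ to the old initial vertex. We fix the resulting machine and put $u_n=\iota^n\kappa$. The set
\[
U=\{\,n: u_nv\text{ is a halting run for some }v\in\Delta^*\,\}
\]
is recursively enumerable and undecidable.
\end{notation}

\begin{definition}
For $w\in\Delta^*$ define $J_w\in\N[z,z^{-1}]$ by
\[
J_w(z)=(1+z)^{|w|}\Bigl([w\notin K]+\sum_{i=1}^2\ \sum_{w=uv}z^{1+\gamma_i(u)}+\sum_{i=1}^2\ \sum_{\substack{w=u\tau v\\ \tau\text{ a }\mathsf{zero}_i\text{-edge}}}z^{1-\gamma_i(u)}\Bigr).
\]
Here square brackets denote the truth value $0$ or $1$. Moreover, put
\[
D(w)=y\,(xy^2)^{|w|}\qquad\text{and}\qquad H(w)=D(w)\,J_w(x/y).
\]
\end{definition}

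\begin{lemma}\label{lem:J}
\begin{enumerate}[label=(\arabic*)]
\item If $w$ is a halting run, then $J_w$ is a nonempty sum of powers $z^j$ with $j\geq1$.
\item If $w$ is not a halting run, then the coefficient of $z^0$ in $J_w$ is positive.
\item $D$ and $H$ are accepted by automata over $\N[x,y]$ with final weights in $\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the large parenthesis $E_w$. It is nonzero, since the empty prefix contributes $z$. Conditions (H1)--(H3) say precisely that all exponents in $E_w$ are at least $1$. This gives (1).

If one of the conditions fails, $E_w$ contains a term $z^{-j}$ with $0\leq j\leq|w|$. The factor $(1+z)^{|w|}$ contains $z^j$, and all coefficients are nonnegative. This gives (2).

For (3), note that $w\mapsto E_w$ is accepted by the disjoint union of a deterministic automaton for $\Delta^*\setminus K$ and four automata with two states. These have initial vector $(z,0)$ and, for $i=1,2$,
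\[
M_\tau=\begin{pmatrix}z^{\gamma_i(\tau)}&1\\0&1\end{pmatrix},\ \beta=\begin{pmatrix}1\\1\end{pmatrix}
\qquad\text{or}\qquad
M_\tau=\begin{pmatrix}z^{-\gamma_i(\tau)}&[\tau\text{ is }\mathsf{zero}_i]\\0&1\end{pmatrix},\ \beta=\begin{pmatrix}0\\1\end{pmatrix}.
\]
In this union substitute $z=x/y$, multiply the initial vector by $y$, and multiply every transition matrix by $xy^2(1+x/y)$. The result accepts $H$. Its nonzero initial weights are $x$ and $y$. Its nonzero transition weights are $(x+y)x^{1+e}y^{1-e}$ with $e\in\{-1,0,1\}$. All of these lie in $\N[x,y]$. Finally, $D$ is accepted with one state.
\end{proof}

\begin{definition}\label{def:sep}
Let $(a,b,c)$ be an absorbing triple in $S$ and let $\bar x,\bar y\in S$. Write $\bar D$ and $\bar H$ for the languages obtained from $D$ and $H$ by substituting $\bar x,\bar y$ for $x,y$. Put
\[
L_a=a\bar D+c\bar H\qquad\text{and}\qquad L_b=b\bar D+c\bar H.
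\]
We call $(a,b,c,\bar x,\bar y)$ a \emph{separating tuple} if $L_a(w)\neq L_b(w)$ for every halting run $w$.
\end{definition}

\begin{definition}
An automaton has \emph{finite test length} if there is an $N$ such that any two row vectors $\eta,\eta'$ over $S$ with $\eta M_w\beta=\eta'M_w\beta$ for all $|w|\leq N$ satisfy this equation for all $w$.
\end{definition}

\begin{proposition}\label{prop:sep}
Suppose that $S$ has a separating tuple. Then:
\begin{enumerate}[label=(\arabic*)]
\item $\Eq(S)$ is not recursively enumerable, even for fixed transition matrices and a fixed final vector with entries in $\{0,1\}$.
\item Some automaton over $S$ does not have finite test length.
\item There is a recognizable language $L$ over $S$ such that $\Syn(L)$ has an undecidable word problem.
\end{enumerate}
\end{proposition}

\begin{proof}
If $w$ is not a halting run, the monomial $D(w)$ occurs in $H(w)$ by Lemma~\ref{lem:J}(2). So $\bar H(w)=\bar D(w)+h$ for some $h\in S$, and
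\[
L_a(w)=(a+c)\bar D(w)+ch=(b+c)\bar D(w)+ch=L_b(w).
\]
Since the tuple is separating, we conclude that
\begin{equation}\label{eq:key}
L_a(w)\neq L_b(w)\quad\text{iff}\quad w\text{ is a halting run.}
\end{equation}
The disjoint union of the automata for $\bar D$ and $\bar H$ accepts $L_a$ and $L_b$ from suitable initial vectors $\alpha_a$ and $\alpha_b$.

(1) By~\eqref{eq:key}, the initial vectors $\alpha_aM_{u_n}$ and $\alpha_bM_{u_n}$ yield the same language iff $n\notin U$. They are computable from $n$, and the complement of $U$ is not recursively enumerable.

(2) If this automaton had test length $N$, then for each $n\in U$ there would be a halting run $u_nv$ with $|v|\leq N$. So $U$ would be decidable.

(3) Add two letters $\mathtt a,\mathtt b$ to $\Delta$. Put $L(\mathtt aw)=L_a(w)$ and $L(\mathtt bw)=L_b(w)$ for $w\in\Delta^*$, and let $L$ vanish on all other words. This language is recognizable with one additional state. The words $\mathtt au_n$ and $\mathtt bu_n$ can be distinguished only by an empty left context and a right context in $\Delta^*$. Hence $\mathtt au_n\equiv_L\mathtt bu_n$ iff $n\notin U$.
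\end{proof}

\subsection{A dichotomy for arbitrary semirings}

\begin{theorem}\label{thm:dich}
Let $S$ be any finitely generated commutative semiring.
\begin{enumerate}[label=(\arabic*)]
\item If $S$ is cancellative, then $\Eq(S)$ and $\Eq(S[t])$ are in $\Ptime$, and $\Eq_k(S)$ is decidable for all $k$.
\item Otherwise $\Eq(S)$ is $\PSPACE$-hard, the semiring $S[t]$ has a separating tuple, and $\Eq(S[t])$ and all $\Eq_k(S)$ with $k\geq2$ are undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:upper}, since $S[t]$ is cancellative whenever $S$ is. For (2), let $(a,b,c)$ be an absorbing triple.

(a) Given a nondeterministic finite automaton, let $\nu(w)$ be its number of accepting runs on $w$. Automata over $S$ for $w\mapsto a+\nu(w)c$ and $w\mapsto b+\nu(w)c$ can be computed in polynomial time. These languages agree at $w$ iff $\nu(w)\geq1$. So universality of nondeterministic automata, which is $\PSPACE$-hard~\cite{ms}, reduces to $\Eq(S)$.

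(b) In $S[t]$ take $\bar x=t$ and $\bar y=1$. For a halting run $w$ we have $\bar D(w)=t^{|w|}$, while $\bar H(w)$ involves only higher powers of $t$ by Lemma~\ref{lem:J}(1). So the coefficient of $t^{|w|}$ is $a$ in $L_a(w)$ and $b$ in $L_b(w)$. The tuple is separating, and $\Eq(S[t])$ is undecidable by Proposition~\ref{prop:sep}(1).

(c) Consider an automaton over $S[t]$ with weights of degree at most $d$ and final weights in $\{0,1\}$. We turn it into a two-tape automaton over $S$ with second alphabet $\{t\}$. Its states are the pairs $(q,j)$ with $0\leq j\leq d$, and its only nonzero weights are the following:
\begin{itemize}
\item the initial weight of $(q,j)$ is the coefficient of $t^j$ in $\alpha_q$;
\item the letter $t$ leads from $(q,j)$ to $(q,j-1)$ with weight $1$, for $j\geq1$;
\item a letter $\sigma$ leads from $(q,0)$ to $(q',j)$ with weight the coefficient of $t^j$ in $M_\sigma(q,q')$;
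\item the final weight of $(q,0)$ is $\beta_q$.
\end{itemize}
Its behavior at $(w,t^j)$ is the coefficient of $t^j$ in $L(w)$. Thus the instances from (b) reduce to $\Eq_2(S)$, and hence to $\Eq_k(S)$ for all $k\geq2$.
\end{proof}

\section{Semirings of Semifield Type}\label{sec:tri}

In Theorem~\ref{thm:dich} a free variable $t$ prevents the summand $c\bar H$ from absorbing the difference between $a$ and $b$ on halting runs. For one tape, a replacement for $t$ must be found inside $S$. We build it from the absorbing triple itself.

\begin{theorem}\label{thm:crit}
Let $(a,b,c)$ be an absorbing triple in $S$. Suppose that some morphism $\psi\colon S\to P$ into a semifield sends $a$ and $b$ to distinct nonzero elements. Then $(a,b,c,\bar x,\bar y)$ is a separating tuple for
\[
\bar x=ab\qquad\text{and}\qquad\bar y=(a+c)(b+c).
\]
\end{theorem}

\begin{proof}
It suffices to show $\psi(L_a(w))\neq\psi(L_b(w))$ for every halting run $w$. We compute in $P$ and omit $\psi$ from the notation.

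The triple $(a,b,c)$ is absorbing in $P$, so $P$ is not a field. By Lemma~\ref{lem:sf}(1), the elements $a+c$ and $b+c$ are nonzero. Hence $\bar x$, $\bar y$ and $\bar D(w)$ are invertible. Put
\[
\xi_a=\frac a{a+c},\qquad\xi_b=\frac b{b+c},\qquad\xi=\xi_a\xi_b=\bar x/\bar y.
\]
The equations
\[
\xi_a+\frac c{a+c}=1\qquad\text{and}\qquad c\,\xi_a+a\,\xi_a=a
\]
show that $\xi_a\preccurlyeq1$ and $c\,\xi_a\preccurlyeq a$. Likewise $\xi_b\preccurlyeq1$ and $c\,\xi_b\preccurlyeq b$. Consequently
\begin{equation}\label{eq:small}
c\,\xi^j\preccurlyeq a\quad\text{and}\quad c\,\xi^j\preccurlyeq b\qquad\text{for all }j\geq1.
\end{equation}
Put $e=c\,J_w(\xi)$. By Lemma~\ref{lem:J}(1), this is a sum of $N\geq1$ terms of the form $c\,\xi^j$ with $j\geq1$. So \eqref{eq:small} gives $e\preccurlyeq Na$ and $e\preccurlyeq Nb$. Since $a\neq b$, Lemma~\ref{lem:sf}(2) yields $a+e\neq b+e$. Therefore
\[
L_a(w)=\bar D(w)(a+e)\neq\bar D(w)(b+e)=L_b(w).\qedhere
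\]
\end{proof}

\begin{definition}
A finitely generated semiring is \emph{of semifield type} if it embeds into a product
\[
R\times F\times\prod_{i\in I}P_i,
\]
where $R$ is a ring, $F$ is a finite semiring, and $(P_i)_{i\in I}$ is any family of semifields.
\end{definition}

\begin{example}
All finitely generated subsemirings of the following are of semifield type.
\begin{enumerate}[label=(\arabic*)]
\item Rings, and locally finite semirings such as bounded distributive lattices.
\item The nonnegative reals, the tropical semifield $\Z_{\max}=(\Z\cup\{-\infty\},\max,+)$, and the Viterbi semiring $([0,1],\max,\cdot)$.
\item Any semiring in which nonzero factors can be cancelled, since it embeds into its semifield of fractions. An example is given by lattice polytopes under convex hull of the union and Minkowski sum.
\item Finite products of the above.
\end{enumerate}
\end{example}

\begin{proposition}\label{prop:alt}
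A semiring of semifield type either embeds into the product of a ring and a finite semiring, or has a separating tuple.
\end{proposition}

\begin{proof}
Let $S\subseteq R\times F\times\prod_iP_i$. As $S$ is finitely generated, there are only finitely many morphisms $\chi_1,\dots,\chi_r\colon S\to\B$. Together with the projection to $F$, they give a morphism $\varphi$ from $S$ into the finite semiring $F\times\B^r$. If
\[
\langle\rho,\varphi\rangle\colon S\to R(S)\times(F\times\B^r)
\]
is injective, we are done.

Otherwise choose $a\neq b$ with the same image. By Remark~\ref{rem:diff} there is an absorbing triple $(a,b,c)$. The elements $a$ and $b$ agree in $R$ because $R$ is cancellative, and they agree in $F$ because $\varphi(a)=\varphi(b)$. So $\psi(a)\neq\psi(b)$ for one of the projections $\psi\colon S\to P_i$.

This $P_i$ has an absorbing triple, so it is not a field. By Lemma~\ref{lem:sf}(1), the map $s\mapsto[\psi(s)\neq0]$ is one of the $\chi_j$. It therefore agrees on $a$ and $b$. Being distinct, $\psi(a)$ and $\psi(b)$ must both be nonzero, and Theorem~\ref{thm:crit} applies.
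\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{thm:tri}
Let $S$ be of semifield type.
\begin{enumerate}[label=(\arabic*)]
\item If $S$ embeds into a ring, then $\Eq(S)$ is in $\Ptime$.
\item If $S$ embeds into the product of a ring and a finite semiring, but not into a ring, then $\Eq(S)$ is $\PSPACE$-complete.
\item In all other cases $\Eq(S)$ is undecidable, and not even recursively enumerable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:upper}. Part (3) follows from Propositions~\ref{prop:alt} and~\ref{prop:sep}. Hardness in (2) is part of Theorem~\ref{thm:dich}.

For the upper bound in (2), let $S\subseteq R\times F$. Two automata are equivalent iff their images over $R$ are equivalent and their images over $F$ are equivalent. The image of $S$ in $R$ is finitely generated and cancellative, so the first condition can be tested in polynomial time. Inequivalence over $F$ can be verified by guessing a word letter by letter while storing two vectors over $F$. By Savitch's theorem, the second condition is in $\PSPACE$.
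\end{proof}

\begin{corollary}
For a semifield $P$, equivalence is decidable over all finitely generated subsemirings of $P$ iff $P$ embeds into a ring or $P\cong\B$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:tri}. Conversely, let $P\not\cong\B$ have an absorbing triple $(a,b,c)$. By Theorem~\ref{thm:crit} and Proposition~\ref{prop:sep}, it suffices to find one whose first two entries are nonzero, and to pass to the subsemiring it generates.

If $1+1=1$, take $(1,p,1+p)$ for any $p\notin\{0,1\}$. If $1+1\neq1$ and, say, $b=0$, then $a\neq0$ and $a+c=c$. In this case take $(a,2a,c)$, where $2a\neq0$ by Lemma~\ref{lem:sf}(1).
\end{proof}

\begin{example}\label{ex:theta}
For a real number $\theta>0$, let $S_\theta\subseteq\mathbb R\times\Z_{\max}$ be generated by $(\theta,1)$. Its elements are the pairs $(p(\theta),\deg p)$ with $p\in\N[t]$. Every $S_\theta$ maps onto the tropical semiring $(\N\cup\{-\infty\},\max,+)$, and none contains a nonzero additive idempotent.

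If $\theta$ is transcendental, then $S_\theta\cong\N[t]$ and $\Eq(S_\theta)$ is in $\Ptime$. If $\theta$ is algebraic, then $p(\theta)=q(\theta)$ for nonzero $p,q\in\N[t]$ without a common monomial. Their degrees differ, so the images of $p$, $q$ and $p+q$ form an absorbing triple. Theorem~\ref{thm:crit} applies to the second projection, and $\Eq(S_\theta)$ is undecidable.
\end{example}

\begin{remark}\label{rem:infty}
The hypothesis of Theorem~\ref{thm:tri} cannot simply be dropped. The semiring $\N\cup\{\infty\}$, with $0\cdot\infty=0$, is infinite and has a trivial ring of differences. So it does not embed into the product of a ring and a finite semiring. Yet it has decidable equivalence. The words of value $\infty$ form a computable regular language, and on its complement the weights $\infty$ can be replaced by $0$.
\end{remark}

\section{Effective Syntactic Algebras}\label{sec:syn}

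We finally return to the setting of~\cite{amu}. A semiring is \emph{Noetherian} if every submodule of a finitely generated module is finitely generated.

\begin{theorem}\label{thm:syn}
Let $S$ be of semifield type, or let $S=S_0[t]$ for an arbitrary finitely generated commutative semiring $S_0$. The following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $S$ embeds into the product of a ring and a finite semiring.
\item $\Eq(S)$ is decidable.
\item The syntactic algebra of every recognizable language over $S$ has a decidable word problem.
\item $S$ embeds into a Noetherian semiring.
\item Every automaton over $S$ has finite test length.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is Theorem~\ref{thm:tri}, and (b)$\Rightarrow$(c) is Lemma~\ref{lem:wp}.

For (a)$\Rightarrow$(d), let $S\subseteq T=R\times F$. We may assume that $R$ is finitely generated, hence Noetherian. Multiplying by $(1,0)$ and $(0,1)$ shows that every submodule of $T^n$ is the product of a submodule of $R^n$ and a submodule of $F^n$. It is therefore finitely generated. Every submodule of a finitely generated $T$-module is an image of such a submodule.

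For (d)$\Rightarrow$(e), let $S\subseteq T$ with $T$ Noetherian. The submodule of $T^n$ generated by all column vectors $M_w\beta$ is generated by those with $|w|\leq N$, for some $N$. This $N$ is a test length.

If (a) fails, then $S$ has a separating tuple. For semifield type this is Proposition~\ref{prop:alt}. For $S=S_0[t]$ it is Theorem~\ref{thm:dich}(2), since $S_0$ cannot be cancellative. By Proposition~\ref{prop:sep}, both (c) and (e) fail.
\end{proof}

\begin{remark}
Bonsangue, Milius and Silva~\cite{bms} gave a sound and complete calculus for weighted language equivalence over Noetherian semirings. For the semirings of Theorem~\ref{thm:syn} that have no Noetherian extension, Proposition~\ref{prop:sep}(1) rules out every sound and complete calculus with recursively enumerable derivations.
\end{remark}

\section{Conclusions and Future Work}

We classified the equivalence problem for multitape automata over all finitely generated commutative semirings, and for one-tape automata over polynomial semirings and semirings of semifield type. In the latter two classes, one can compute in all syntactic algebras of recognizable languages exactly when the weights have a Noetherian extension.

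The main open problem is the one-tape classification for the remaining semirings. By Remark~\ref{rem:infty}, its decidable side must allow the cancellative part to depend on a finite quotient. A second question is whether absorption has a counterpart in the general commutative varieties of~\cite{amu}, where no addition need be available.

\end{document}
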